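# The spectral localizer formula by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loring and Schulz-Baldes proved that an odd index pairing equals half the signature of a finite matrix, the spectral localizer. We give a short direct proof. One explicit formula maps the kernel of a Toeplitz operator onto a subspace on which the localizer is positive definite. Counting dimensions then gives both the invertibility and the signature of the localizer. No K-theory, spectral flow or homotopy is used, and the hypothesis is weaker than the original one.

## 1. The theorem

Let $D$ be a self-adjoint operator with compact resolvent on a Hilbert space $\mathcal H$. Let $A$ be bounded and invertible, and put $g=\|A^{-1}\|^{-1}$. We assume that the commutator $[D,A]$ extends to a bounded operator. This is used only in the weak form

$$
\langle \xi,[D,A]\eta\rangle=(s-t)\langle \xi,A\eta\rangle
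\qquad\text{whenever } D\xi=s\xi,\ D\eta=t\eta. \tag{1}
$$

Property (1) passes to $A^*$, with $[D,A^*]=-[D,A]^*$.

Let $\Pi$ be the spectral projection of $D$ for $[0,\infty)$, and set
$$T_A=\Pi A\Pi+1-\Pi .$$

For $\rho>0$, write $\mathcal H=\mathcal H_-\oplus\mathcal H_0\oplus\mathcal H_+$ for the spectral subspaces on which $D<-\rho$, $|D|\le\rho$ and $D>\rho$. The space $\mathcal H_0$ is finite-dimensional. Let $D_\rho$ and $A_\rho$ be the compressions of $D$ and $A$ to it. For $\kappa>0$, the *spectral localizer* is the Hermitian matrix

$$
L_{\kappa,\rho}=\begin{pmatrix}\kappa D_\rho & A_\rho\\ A_\rho^* & -\kappa D_\rho\end{pmatrix}
\quad\text{on }\mathcal H_0\oplus\mathcal H_0 .
$$

Its signature is the number of positive eigenvalues minus the number of negative ones.

**Theorem.** *The operator $T_A$ is Fredholm. If*

$$
\kappa\,\|[D,A]\|<\frac{g^2}{\sqrt{10}}\qquad\text{and}\qquad \rho\ge\frac{2g}{\kappa}, \tag{2}
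$$

*then $L_{\kappa,\rho}$ is invertible and*

$$
\tfrac12\operatorname{Sig}(L_{\kappa,\rho})=\operatorname{Ind}(T_A).
$$

This contains the main theorem of Loring and Schulz-Baldes [1, Theorem 1]. There $\mathcal H=\ell^2(\mathbb Z^d)\otimes\mathbb C^N$ with $d$ odd, and $D=\sum_j\Gamma_jX_j$ is built from Clifford generators and position operators. Since $D^2=\sum_jX_j^2$, the space $\mathcal H_0$ consists of the vectors supported in the ball of radius $\rho$, so the two localizers agree. The hypotheses in [1] are

$$
\kappa\,\|[D,A]\|\le\frac{g^3}{18\,\|A\|}\qquad\text{and}\qquad \rho\ge\frac{2g}{\kappa}. \tag{3}
$$

They imply (2) because $g\le\|A\|$.

## 2. Earlier proofs and what is new

The localizer goes back to Loring [2]. The proof in [1] uses the index map of K-theory and fuzzy spheres.

The simplest earlier proof of the full statement known to me is the spectral flow proof of Loring and Schulz-Baldes [3]; see also [4, Chapter 10]. It treats any invertible $D$ with compact resolvent and, for $\rho>2g/\kappa$, improves the constant 18 in (3) to 12. It has the following stages.

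1. A lower bound on the square of the localizer proves invertibility.
2. A homotopy shows that the signature is independent of the admissible pair $(\kappa,\rho)$.
3. Phillips' theorem expresses the index as a spectral flow involving the unitary $A|A|^{-1}$.
4. For small $\kappa$, further homotopies lead to the infinite-volume localizer.
5. For large $\rho$, a final homotopy decouples $\mathcal H_0$ from its complement.

Several other proofs have appeared since. Berkolaiko, Shapiro and White [5] give an elementary spectral flow proof for exponentially local Hamiltonians in dimensions one and two, with their own range of parameters. Li and Mesland [6] use asymptotic morphisms. Van den Dungen [7] replaces stages 3 and 4 by a Kasparov product, and does not need $D$ to be invertible. The papers [8] and [9] extend the theory to local gaps and to unbounded Hamiltonians. These extensions and the even index pairing are not treated here.

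**What is new.** The five stages are replaced by a single inequality for the trial vectors (5) below. The argument works directly with the given $\kappa$, $\rho$ and $A$. It needs no reduction to a unitary, no infinite-volume localizer and no separate proof of invertibility. It also removes the factor $g/\|A\|$ from the hypotheses of [1, 3, 7] and improves the numerical constant.

**What is borrowed.** The cutoff function below is a rescaling of one used in [1], where it is credited to Haagerup. Its commutator bound is a case of a standard estimate [10, Theorem 3.2.32]. We prove the bound directly, by the usual factorization argument for Schur multipliers. Apart from the spectral theorem, we use only these textbook facts:

- An operator that is invertible modulo compact operators is Fredholm.
- The index $\dim\ker-\dim\operatorname{coker}$ is unchanged by finite-rank perturbations and changes sign under adjoints. It increases by $n$ when the operator is extended to a domain with $n$ more dimensions.
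- A Hermitian matrix whose quadratic form is positive definite on an $m$-dimensional subspace has at least $m$ positive eigenvalues.

## 3. A cutoff function

Define $f:\mathbb R\to[0,1]$ by

$$
f(t)=\begin{cases}
0, & t\le-2,\\
(2+t)^2/8, & -2\le t\le0,\\
1-(2-t)^2/8, & 0\le t\le 2,\\
1, & t\ge2 .
\end{cases}
$$

Then $f(0)=\frac12$ and $f'(t)=\frac14\max(2-|t|,0)\le\frac12$.

**Lemma.** *Writing $f=f(t)$, we have for every real $t$*

$$
t f^2+2f(1-f)\ge f^2, \tag{a}
$$

$$
\tfrac12f^2-t(1-f)^2\ge\tfrac18 . \tag{b}
$$

*Moreover,*

$$
\|[f(D),A]\|\le\tfrac12\|[D,A]\| . \tag{c}
$$

*Proof.* (a) It suffices to show $(3-t)f\le2$. This is clear for $t\le-2$ and for $t\ge1$. On $[-2,0]$ it follows from $f\le(2+t)/4$, and on $[0,1]$ from $f\le(1+t)/2$.

(b) Since $f^2\ge f-\frac14$, it suffices to show $4t(1-f)^2\le2f-1$. For $t\le0$ we have $4t(1-f)^2\le t\le 2f-1$. For $0\le t\le2$ the claim reads $t(1-t/2)^4\le t(1-t/4)$, which is clear. For $t\ge2$ it reads $0\le1$.

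(c) Let $\chi$ be the indicator function of $[-1,1]$. Measuring the overlap of two intervals gives
$$f'(a+b)=\frac14\int_{\mathbb R}\chi(p+a)\chi(p-b)\,dp .$$
Insert this in $f(s)-f(t)=(s-t)\int_0^1f'(\theta s+(1-\theta)t)\,d\theta$ and use (1). We obtain

$$
\langle\xi,[f(D),A]\eta\rangle
=\frac14\int_0^1\!\!\int_{\mathbb R}
\big\langle\chi(p+\theta D)\xi,\;[D,A]\,\chi(p-(1-\theta)D)\eta\big\rangle\,dp\,d\theta
$$

for eigenvectors $\xi,\eta$ of $D$, and hence for their finite linear combinations, which are dense. For every real $a$ we have $\int\|\chi(p+aD)\xi\|^2dp=2\|\xi\|^2$. By Cauchy–Schwarz, the right side therefore has modulus at most $\frac12\|[D,A]\|\,\|\xi\|\,\|\eta\|$. ∎

## 4. Proof of the theorem

We first check the well-known Fredholm property. For $R>0$, the operator $\Pi-f(D/R)$ has finite rank. By (c) applied to $D/R$, we have $\|[f(D/R),A]\|\to0$ as $R\to\infty$. So $[\Pi,A]$ is compact, and $T_{A^{-1}}$ inverts $T_A$ modulo compact operators.

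Now replace $D,A,\rho$ by $\kappa D/g,\ A/g,\ \kappa\rho/g$, and replace $\kappa$ by $1$. This divides the localizer by $g$ and does not change the index. We may thus assume

$$
\kappa=g=1,\qquad \rho\ge2,\qquad c:=\|[D,A]\|<1/\sqrt{10}.
$$

Put $n=\dim\mathcal H_0$ and $\nu=\operatorname{Ind}(T_A)$. The localizer $L$ has size $2n$, and its quadratic form is

$$
q_A(x,y)=\langle x,Dx\rangle+2\operatorname{Re}\langle x,Ay\rangle-\langle y,Dy\rangle,
\qquad x,y\in\mathcal H_0 .
$$

To see what to try, note that this form is positive on vectors $(x,0)$ where $D>0$, on vectors $(0,y)$ where $D<0$, and on vectors $(Au,u)$ where $D$ is negligible. Our trial vectors interpolate between these three types.

**Step 1. The trial vectors.** Let $P_+$ be the orthogonal projection onto $\mathcal H_+$. Since $\Pi-P_+$ has finite rank, the operator $P_+A:\mathcal H_+\to\mathcal H_+$ has index $\nu$. Hence $P_+A:\mathcal H_0\oplus\mathcal H_+\to\mathcal H_+$ has index $n+\nu$. Its kernel is

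$$
K=\{u\in\mathcal H_0\oplus\mathcal H_+\;:\;Au\in\mathcal H_-\oplus\mathcal H_0\},
\qquad\text{so}\qquad \dim K\ge n+\nu . \tag{4}
$$

Let $F=f(D)$. For $u\in K$, define

$$
\boxed{\,x=FAu,\qquad y=(1-F)u.\,} \tag{5}
$$

Because $\rho\ge2$, we have $F=0$ on $\mathcal H_-$ and $F=1$ on $\mathcal H_+$. So both $x$ and $y$ lie in $\mathcal H_0$.

**Step 2. Positivity.** Let $e=[F,A]u$. By (c), $\|e\|\le\frac c2\|u\|$. By the definition of $e$,

$$
Ay=(1-F)Au+e,\qquad x-e=AFu .
$$

Since $g=1$, the second identity gives $\|x-e\|\ge\|Fu\|$. Therefore

$$
\begin{aligned}
q_A(x,y)
&=\big\langle Au,\big(DF^2+2F(1-F)\big)Au\big\rangle+2\operatorname{Re}\langle x,e\rangle-\langle y,Dy\rangle\\
&\ge\|x\|^2+2\operatorname{Re}\langle x,e\rangle-\langle y,Dy\rangle &&\text{by (a)}\\
&=\tfrac12\|x-e\|^2+\tfrac12\|x+3e\|^2-5\|e\|^2-\langle y,Dy\rangle\\
&\ge\big\langle u,\big(\tfrac12F^2-D(1-F)^2\big)u\big\rangle-5\|e\|^2\\
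&\ge\tfrac18\,(1-10c^2)\,\|u\|^2 &&\text{by (b).}
\end{aligned}
$$

Here (a) and (b) are applied term by term in an eigenbasis of $D$. No domain question arises, since $D$ acts only on vectors in $\mathcal H_0$.

Thus $q_A(x,y)>0$ whenever $u\ne0$. So the linear map $u\mapsto(x,y)$ is injective on $K$, and $q_A$ is positive definite on its image. By (4), **$L$ has at least $n+\nu$ positive eigenvalues.**

**Step 3. Counting.** The operator $A^*$ has the same $g$ and $c$ as $A$, and $T_{A^*}=T_A^*$ has index $-\nu$. By Steps 1 and 2, the form $q_{A^*}$ is positive definite on a subspace of dimension at least $n-\nu$. But

$$
q_A(x,y)=-q_{A^*}(y,-x).
$$

Hence **$L$ has at least $n-\nu$ negative eigenvalues.**

The two lower bounds add up to $2n$, the size of $L$. So both are equalities, $L$ is invertible, and

$$
\operatorname{Sig}(L)=(n+\nu)-(n-\nu)=2\nu . \qquad\blacksquare
$$

## 5. Two complements

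Neither of the following is needed for the theorem.

**The size of the gap.** Under their respective hypotheses, [1] proves $L_{\kappa,\rho}^2\ge g^2/2$ and [3] proves $L_{\kappa,\rho}^2\ge g^2/4$. Their method of squaring the localizer, applied with our cutoff, recovers both bounds.

**Proposition.** *Assume (2), and put $c=\kappa\|[D,A]\|/g^2$. Then*

$$
L_{\kappa,\rho}^2\ge\Big[\big(\tfrac{\sqrt3}{2}-2c\big)^2-c\Big]g^2 .
$$

*The bracket exceeds $\frac12$ for $c\le\frac1{18}$ and exceeds $\frac14$ for $c\le\frac1{12}$.*

*Proof.* Normalize as in Section 4. Put $\Phi=2F-1$ and $G=1-\Phi^2$. Then $G$ is a contraction that vanishes on $\mathcal H_\pm$, and (c) gives $\|[G,A]\|\le2c$. So for $y\in\mathcal H_0$,

$$
\|A_\rho y\|\ge\|GAy\|\ge\|Gy\|-2c\|y\| .
$$

Since $|2f(t)-1|\le|t|$, we have $D^2+G^2\ge\Phi^2+(1-\Phi^2)^2\ge\frac34$ on $\mathcal H_0$. The triangle inequality in $\mathbb R^2$ now gives

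$$
\big(\|Dy\|^2+\|A_\rho y\|^2\big)^{1/2}\ge\big(\tfrac{\sqrt3}2-2c\big)\|y\| ,
$$

where $\frac{\sqrt3}2-2c>0$ by (2). The same holds for $A^*$. Thus the diagonal blocks $D_\rho^2+A_\rho A_\rho^*$ and $D_\rho^2+A_\rho^*A_\rho$ of $L^2$ are at least $(\frac{\sqrt3}2-2c)^2$. The off-diagonal blocks are the compression of $[D,A]$ and its adjoint, so the off-diagonal part has norm at most $c$. ∎

**The first condition in (2) is optimal up to its constant.** On $\ell^2(\mathbb Z)$, take $D\delta_k=k\delta_k$, $A\delta_k=\delta_{k+2}$ and $\kappa=1$. Then $g=1$ and $\kappa\|[D,A]\|=2$. For every $\rho\ge2$, the vector $(\delta_1,-\delta_{-1})$ lies in the kernel of $L_{1,\rho}$. So $1/\sqrt{10}$ cannot be replaced by any number greater than $2$.

## References

[1] T. A. Loring and H. Schulz-Baldes, *Finite volume calculation of K-theory invariants*, New York J. Math. 23 (2017), 1111–1140; arXiv:1701.07455.

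[2] T. A. Loring, *K-theory and pseudospectra for topological insulators*, Ann. Physics 356 (2015), 383–416.

[3] T. A. Loring and H. Schulz-Baldes, *Spectral flow argument localizing an odd index pairing*, Canad. Math. Bull. 62 (2019), 373–381; arXiv:1802.04518.

[4] N. Doll, H. Schulz-Baldes and N. Waterstraat, *Spectral Flow: A Functional Analytic and Index-Theoretic Approach*, De Gruyter, 2023.

[5] G. Berkolaiko, J. Shapiro and B. C. White, *The Loring–Schulz-Baldes spectral localizer revisited*, arXiv:2512.21843.

[6] Y. Li and B. Mesland, *The odd spectral localiser via asymptotic morphisms and quasi-projections*, Ann. K-Theory 11 (2026); arXiv:2506.17143.

[7] K. van den Dungen, *A KK-theoretic note on the spectral localiser*, arXiv:2602.20961.

[8] A. Cerjan and H. Schulz-Baldes, *Detecting local topology with the spectral localizer*, arXiv:2506.14174.

[9] H. Schulz-Baldes, *Spectral localizer for unbounded topological Hamiltonians*, arXiv:2610.34138.

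[10] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, Springer, 1979.
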